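# On the Randomness Size of Masked Multiplication

Claude

*Autonomous unpublished manuscript*

## Abstract

Masking protects a circuit against an adversary who probes $d$ wires by splitting every bit into $d+1$ shares. Multiplying two shared bits then requires fresh randomness. For gadgets that form the pairwise products of the shares and compress them with XOR gates, Belaïd et al. (Eurocrypt 2016) showed that $d+1$ random bits are necessary and $O(d\log d)$ are sufficient. The order of growth remained open.

We close this gap: the minimum number of random bits lies between $(1/27-o(1))\,d\log_2 d$ and $(2+o(1))\,d\log_2 d$. We then consider hardware with glitches, where a probe on a gate reveals all of its inputs. With $k$ layers of registers, the minimum is $\Theta(d^{1+1/k}+d\log d)$, uniformly in $k$. In particular, the quadratic randomness of domain-oriented masking is order optimal among such gadgets with one layer. Both converse bounds build on the ordered-set argument of Wan, Sun, Ji and Caire for secure distributed linearly separable computation.

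## I. Introduction

In the probing model of Ishai, Sahai and Wagner [1], an adversary observes any $d$ wires of a circuit and must learn nothing about the secrets. Each secret bit is stored as a sum of $n=d+1$ shares. Addition is done share by share. To multiply $a_1+\cdots+a_n$ by $b_1+\cdots+b_n$, the standard gadgets compute the $n^2$ products $a_ib_j$ and add them up into $n$ output shares, inserting random bits along the way. Random bits are a major cost of masking, and the following is known about their number.

- *Explicit gadgets.* The gadget of [1] uses $d(d+1)/2$ bits. Belaïd et al. [2] reduced this to $\lfloor d^2/4\rfloor+d$.
- *General bounds.* The same paper formulated an algebraic model of these gadgets. It proved that $d+1$ bits are necessary for $d\ge3$ and that $O(d\log d)$ bits suffice.
- *Large fields.* Over a sufficiently large field, $d$ random field elements suffice [3]. This suggests that the logarithm might be removable over $\mathbb F_2$ too.
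- *Glitches.* In hardware, a probe may reveal every signal feeding a block of combinational logic [4]. Domain-oriented masking [5] tolerates this with one layer of registers and $d(d+1)/2$ bits.

To our knowledge, no superlinear lower bound was known in either setting. Later work lowers the randomness of whole circuits by sharing a pseudorandom generator among gadgets [6], [7]. The best bound there, $O(d\log ds)$ for circuits of size $s$, also has a logarithmic factor.

A small example shows the obstacle to reusing masks. Let $n\ge6$, and suppose that two wires carry
$$a_1(b_1+b_2+b_3)+Z\quad\text{and}\quad a_2(b_4+b_5+b_6)+Z$$
with the same mask $Z$. The adversary probes both wires and the shares $b_7,\ldots,b_n$, which takes fewer than $d$ probes. The sum of the observed bits equals $b_1+\cdots+b_n$ with probability $5/8$, so the gadget is insecure. In contrast, cancelling $Z$ between $a_1b_1+Z$ and $a_2b_2+Z$ tells the adversary no more than probing the two products would. Some cancellations of masks are therefore harmless, and a converse must show that harmful ones cannot be avoided.

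We ask two questions: (i) is the logarithmic factor necessary? (ii) how much randomness can additional registers save?

Our starting point is the work of Wan, Sun, Ji and Caire [8], where servers holding subsets of messages must reveal the sum of all messages and nothing else. They secure a linear scheme by placing keys on the extra dimensions that it exposes. They bound the key size from below through an *ordered set* of servers, each holding a message that no earlier one holds. A multiplication gadget is also a linearly separable computation, with the products as messages and the wires as servers. However, the adversary sees only $d$ wires, and some unmasked combinations are allowed. We therefore construct an ordered set of nearly $n^2$ wires, up to logarithmic factors, and count its sparse subsets.

### Contributions

- We prove that every gadget in the model of [2] needs $(1/27-o(1))\,d\log d$ random bits, which determines the optimum as $\Theta(d\log d)$. The bound allows arbitrary fan-out and cancellation, and it holds even if the masks come from a nonlinear, leak-free generator.
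- We prove that $k$ register layers force $\Omega(d^{1+1/k})$ random bits in the presence of glitches.
- We give a scheme that meets these bounds within a constant factor for every $k$.

### Paper Organization

Section II defines the model. Section III states the results. Section IV describes the achievable scheme, and Section V concludes. The converse proofs are in the Appendices.

### Notation Convention

Calligraphic letters denote sets and linear spaces, and bold letters denote vectors and matrices. We write $[n]=\{1,\ldots,n\}$. Vectors and matrices are over $\mathbb F_2$, and logarithms have base $2$. The support $\operatorname{supp}\mathbf M\subseteq[n]^2$ is the set of nonzero positions of $\mathbf M$, and its size is the weight of $\mathbf M$. Asymptotic statements refer to $d\to\infty$.

## II. System Model

Let $n=d+1$. Two secrets $\alpha,\beta\in\mathbb F_2$ are given as independent vectors $\mathbf a,\mathbf b\in\mathbb F_2^n$, uniform subject to $\sum_i a_i=\alpha$ and $\sum_j b_j=\beta$. The gadget also receives an independent uniform key $\mathbf Q=(Q_1,\ldots,Q_\eta)\in\mathbb F_2^\eta$. We call $\eta$ the *randomness size*.

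*Product phase.* The gadget computes $W_{ij}=a_ib_j$ for all $i,j\in[n]$.

*Compression phase.* An acyclic network of XOR gates is applied to the products and the key bits. Its size and fan-out are unrestricted. A *wire* is a product, a key bit or the output of a gate. Each wire $u$ carries a value
$$X_u=\mathbf a^{\mathsf T}\mathbf M_u\mathbf b+\mathbf s_u^{\mathsf T}\mathbf Q,$$
where $\mathbf M_u\in\mathbb F_2^{n\times n}$ and $\mathbf s_u\in\mathbb F_2^\eta$. There are $n$ output wires, whose values must always sum to $\alpha\beta$. Their matrices therefore sum to the all-ones matrix.

*Probing phase.* The adversary places at most $d$ probes on shares or wires. The gadget is *secure* if, for every placement, the distribution of the revealed values does not depend on $(\alpha,\beta)$. We consider two models.

- **Standard model** [1], [2]. Gates have two inputs, and a probe reveals one share or one wire. The minimum randomness size of a secure gadget is $\eta^\star$.
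- **Glitch model** [4]. Gates have any number of inputs and are separated by registers. A probe on a gate reveals all of its inputs. Whenever a product is revealed, so are its two factors.

In the glitch model, products and wires that are not downstream of any product have *level* $0$. Every other gate has level one more than the highest level of its inputs. A gadget has *latency* $k\ge1$ if all levels are at most $k+1$, so that a product crosses at most $k$ registers before its last gate. The preparation of masks does not count towards latency. The minimum randomness size of a secure gadget of latency $k$ is $\eta_k^\star$.

Replacing each gate by a tree of two-input gates turns a secure gadget in the glitch model into a secure gadget in the standard model. Indeed, each new wire is a function of the inputs of one old gate. Hence
$$\eta^\star\le\eta^\star_k\quad\text{for all }k.\tag{1}$$

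## III. Main Results

We begin with achievability, which is proved in Section IV.

**Theorem 1.** *For every $k\ge1$,*
$$\eta_k^\star\le(1+o(1))\,d\left(\lceil n^{1/k}\rceil+2\log n\right),$$
*where the $o(1)$ term is uniform in $k$.* □

Both converse bounds rely on a description of the harmless cancellations. For a set $\mathcal P$ of probes, let $\mathcal W(\mathcal P)$ be the set of revealed wires, and define the linear space
$$\mathcal N(\mathcal P)=\Big\{\sum_{u\in\mathcal A}\mathbf M_u:\ \mathcal A\subseteq\mathcal W(\mathcal P),\ \sum_{u\in\mathcal A}\mathbf s_u=\mathbf 0\Big\}.$$
The next lemma follows from the algebraic security condition of [2]. We include a proof.

**Lemma 1.** *In a secure gadget, let $|\mathcal P|=\ell\le d$.*

*(a) Every matrix in $\mathcal N(\mathcal P)$ has at most $2\ell$ nonzero rows and at most $2\ell$ nonzero columns.*

*(b) At most $4\ell$ rows and at most $4\ell$ columns are nonzero in some matrix of $\mathcal N(\mathcal P)$.* □

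*Proof.* Let $\mathbf M\in\mathcal N(\mathcal P)$. Suppose that $\mathbf v^{\mathsf T}=\mathbf x^{\mathsf T}\mathbf M$ has more than $\ell$ nonzero entries for some $\mathbf x$. The adversary additionally probes every $b_j$ with $v_j=0$, which takes at most $n-\ell-1=d-\ell$ probes. It can then compute
$$Y=\mathbf a^{\mathsf T}\mathbf M\mathbf b+\sum_{j:v_j=0}b_j,\qquad\text{so that}\qquad Y+\beta=(\mathbf a+\mathbf x)^{\mathsf T}\mathbf M\mathbf b .$$
Take $\alpha,\beta$ independent and uniform, so that $\mathbf a,\mathbf b$ are independent and uniform. Then $\mathbb E(-1)^{Y+\beta}=2^{-\operatorname{rank}\mathbf M}\neq0$. Security makes $Y$ independent of $\beta$, which forces this expectation to be zero, a contradiction.

Hence every $\mathbf x^{\mathsf T}\mathbf M$ has weight at most $\ell$. For uniform $\mathbf x$, its expected weight is half the number of nonzero columns of $\mathbf M$. This proves (a) for columns.

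A column that is nonzero in some matrix of $\mathcal N(\mathcal P)$ is nonzero in at least half of them. Averaging (a) over $\mathcal N(\mathcal P)$ gives (b) for columns. Rows are symmetric. ∎

Our main converse is proved in Appendix A.

**Theorem 2.** $\displaystyle \eta^\star\ge\Big(\frac1{27}-o(1)\Big)\,d\log d.$ □

Low latency forces a stronger bound, proved in Appendix B.

**Theorem 3.** *If $n^{1/k}\ge2^{10}$, then $\eta_k^\star\ge2^{-10}\,n^{1+1/k}$.* □

Together, these results give the optimal order in both models.

**Corollary 1.** *We have*
$$\Big(\frac1{27}-o(1)\Big)d\log d\ \le\ \eta^\star\ \le\ (2+o(1))\,d\log d .$$
*For all sufficiently large $d$ and all $k\ge1$, with absolute implied constants,*
$$\eta_k^\star=\Theta\big(d^{1+1/k}+d\log d\big).$$ □

*Proof.* The first statement follows from Theorem 2, (1), and Theorem 1 with $k=\lceil\log n\rceil$. For the second, Theorem 1 gives the upper bound. Theorem 2 and (1) give $\eta^\star_k=\Omega(d\log d)$. If $n^{1/k}\ge2^{10}$, Theorem 3 supplies the other term. Otherwise that term is $O(d)$. ∎

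Thus one register layer requires $\Theta(d^2)$ bits and two layers require $\Theta(d^{3/2})$. The optimum $\Theta(d\log d)$ is reached exactly when $d^{1/k}=O(\log d)$.

**Remark 1 (High-level ideas).** In [8, Theorem 3], each server in the ordered set brings one new message. For Theorem 2, each wire in the ordered set brings polylogarithmically many new products. We choose about $n/12$ of these wires at random. By Lemma 1, two choices with the same total mask have matrices that differ only inside a small submatrix. The triangular structure of the ordered set makes this very unlikely, so there must be many different masks. For Theorem 3, we build an ordered set of gates, each exposing many new dimensions. If this process stops early, the gadget cannot collect all $n^2$ products within its latency.

**Remark 2 (Scope).** The converse bounds concern the gadgets of Section II. They make no claim about gadgets that multiply by random values, use other encodings, or work over large fields. They are asymptotic and do not improve the known bounds at small practical values of $d$.

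## IV. Achievable Scheme for Theorem 1

The scheme takes the masking pattern of [1], [5] and derives all masks as random linear combinations of a short key. This derivation is the method of [2], also used in [7], and for fan-in two it recovers the known $O(d\log d)$ bound. The additional point is that a glitch exposes only as many dimensions as the fan-in of the probed gate. In the spirit of [8, Theorem 2], the key only needs to cover the exposed dimensions.

**Example 1.** Let $n=4$, and let $Y_{11},\ldots,Y_{14}$ be the masked products of the first row. With latency $1$, a single gate adds all four, and one probe reveals four values. With latency $2$, we first register $Y_{11}+Y_{12}$ and $Y_{13}+Y_{14}$ and then add them. Every probe in this tree reveals only two values. □

In general, set
$$F=\lceil n^{1/k}\rceil,\qquad y=F+2\log n+9,\qquad x=\lceil y+\log y+1\rceil,\qquad\eta=dx .$$
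This value of $\eta$ satisfies the bound of Theorem 1. Since $x\le 2y$, we also have
$$x\ge y+\log x.\tag{2}$$

*Key phase.* For each unordered pair $e=\{i,j\}$ with $i\ne j$, fix a vector $\boldsymbol\gamma_e\in\mathbb F_2^\eta$. A chain of two-input gates computes $Z_e=\boldsymbol\gamma_e^{\mathsf T}\mathbf Q$, adding the selected key bits in order of their indices.

*Compression phase.* For $i\neq j$, a gate computes $Y_{ij}=W_{ij}+Z_{\{i,j\}}$. Put $Y_{ii}=W_{ii}$. Output $i$ is $\sum_jY_{ij}$, computed by a tree of height at most $k$ whose gates have between $2$ and $F$ inputs. We call it tree $i$.

The latency is $k$. Every mask occurs in exactly two outputs, so the outputs sum to $\alpha\beta$.

*Security.* We label probe positions independently of the vectors $\boldsymbol\gamma_e$. For this purpose, position $(e,l)$ in chain $e$ reveals $Q_l$ and $\sum_{l'<l}\gamma_{e,l'}Q_{l'}$, whether or not the corresponding gate is present. There are at most $6n^2\eta$ positions.

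Fix a set $\mathcal P$ of $d$ positions. Call $e=\{i,j\}$ *touched* if $\mathcal P$ contains a position of chain $e$ or one of $W_{ij},W_{ji},Y_{ij},Y_{ji}$. Let $\mathcal R$ be the set of indices of the probed trees.

**Step 1: independent masks.** Suppose first that the masks of the untouched pairs are replaced by fresh independent bits. We give the adversary all $Y_{ij}$ with $i\in\mathcal R$, and charge shares to the probes as follows.

- A probe on a share is charged that share. A probe on a key bit is charged nothing.
- A probe on tree $i$ or on $W_{ii}$ is charged $a_i,b_i$.
- For a probe touching $\{i,j\}$, name the indices so that the probed wire is $W_{ij}$ or $Y_{ij}$. For a chain probe, name them arbitrarily. Charge $a_i,b_i$ if $j\in\mathcal R$ and $i\notin\mathcal R$. Otherwise charge $a_i,b_j$.

In the last case, counting also the charges of the tree probes, $a_i$ and $b_j$ are always charged. So are $a_j$ and $b_i$ whenever $j\in\mathcal R$. Hence everything observed about a touched pair is computable from $\mathbf Q$ and the charged shares.

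For an untouched pair with both indices in $\mathcal R$, the values $Y_{ij},Y_{ji}$ are computable from the charged shares and one fresh bit. If only $i\in\mathcal R$, then $Y_{ij}$ is a fresh uniform bit.

At most $d$ shares of each secret are charged, and these are jointly uniform for every $(\alpha,\beta)$. The observation therefore does not depend on the secrets.

**Step 2: the actual masks.** Choose the $\boldsymbol\gamma_e$ independently and uniformly. Let $\mathcal L\subseteq\mathbb F_2^\eta$ be spanned by the $\boldsymbol\gamma_e$ of touched pairs and by the linear forms revealed by key and chain probes. Then $\dim\mathcal L\le3d$, and $\mathcal L$ does not depend on the vectors of untouched pairs.

The tree probes reveal at most $dF$ sums of the $Y_{ij}$. In each sum, record the coefficients $\boldsymbol\mu=(\mu_e)$ of the untouched masks. Let $\mathcal U$ be the span of these vectors, so $\dim\mathcal U\le dF$.

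Call $\mathcal P$ *good* if $\sum_e\mu_e\boldsymbol\gamma_e\notin\mathcal L$ for every nonzero $\boldsymbol\mu\in\mathcal U$. Each such sum is uniform and independent of $\mathcal L$, so $\mathcal P$ fails to be good with probability at most $2^{dF+3d-\eta}$.

Suppose that $\mathcal P$ is good. As $\boldsymbol\mu$ ranges over a basis of $\mathcal U$, the bits $\sum_e\mu_eZ_e$ are jointly uniform and independent of the values of the forms in $\mathcal L$. The same is true in Step 1. The observation is a function of these bits, these values and $(\mathbf a,\mathbf b)$, so it has the same distribution as in Step 1.

There are at most $(6\mathrm e\,n^2x)^d\le2^{d(2\log n+\log x+5)}$ choices of $\mathcal P$. By (2), all are good except with probability at most $2^{-d}$. Fixing a successful choice of the $\boldsymbol\gamma_e$ proves Theorem 1. ∎

## V. Conclusions

We determined the order of the randomness size of binary multiplication gadgets that compress the products of shares linearly. It is $\Theta(d\log d)$ in the standard probing model, so the upper bound of [2] is tight. With glitches and $k$ register layers, it is $\Theta(d^{1+1/k}+d\log d)$. The exact leading constants and a deterministic efficient construction attaining these orders remain open.

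## Appendix A: Proof of Theorem 2

Fix a secure gadget in the standard model and a constant $0<\epsilon<1/27$. Let $n$ be large, and put
$$h=\lceil\log^2n\rceil,\qquad w=h^3,\qquad m=\lfloor(1/12+\epsilon)n\rfloor,\qquad v=(1/27-\epsilon)n .$$

### A. An ordered set of wires

**Lemma 2.** *There are wires $u_1,\ldots,u_N$ and pairwise disjoint sets $\mathcal E_1,\ldots,\mathcal E_N\subseteq[n]^2$ such that $w\le|\mathcal E_i|\le2w$, $\sum_i|\mathcal E_i|\ge n^2-nw$, and*
$$\mathcal E_i\subseteq\operatorname{supp}\mathbf M_{u_i}\subseteq\mathcal E_1\cup\cdots\cup\mathcal E_i\quad\text{for all }i\in[N].\tag{3}$$ □

*Proof.* Scan the wires in topological order, keeping a set $\mathcal C$ of positions that is initially empty. Whenever the support of the current wire has at least $w$ positions outside $\mathcal C$, select that wire. Let these positions be the next set $\mathcal E_i$, and add them to $\mathcal C$. This gives disjointness and (3).

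Once a wire has been scanned, its support has fewer than $w$ positions outside $\mathcal C$. Products and key bits have at most one position, so every selected wire is the sum of two scanned wires. Hence $|\mathcal E_i|\le2w$.

The supports of the $n$ outputs cover $[n]^2$, because their matrices sum to the all-ones matrix. So at most $nw$ positions remain outside $\mathcal C$ at the end. ∎

In particular, $N\le n^2/w$.

### B. Small submatrices miss many selected wires

A *box* is a set $\mathcal I\times\mathcal J$ with $\mathcal I,\mathcal J\subseteq[n]$ and $|\mathcal I|,|\mathcal J|\le4m$. There are at most $4^n$ boxes. An index $i\in[N]$ is *covered* by a box if $\mathcal E_i$ lies inside it, and is *exposed* otherwise.

There are too many boxes for the union bound that we need next. We replace them by a smaller family, using a fingerprint argument in the style of Kleitman and Winston [9].

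**Lemma 3.** *There is a family $\mathscr X$ of $2^{o(n)}$ subsets of $[N]$ with the following properties.*

*(a) Every $\mathcal X\in\mathscr X$ satisfies $\sum_{i\in\mathcal X}|\mathcal E_i|\ge(n-4m)^2-o(n^2)$.*

*(b) For every box, some $\mathcal X\in\mathscr X$ consists only of exposed indices.* □

*Proof.* Given a box $\mathcal I\times\mathcal J$, start with $\mathcal I'=\mathcal J'=\emptyset$. Suppose that some covered $\mathcal E_i$ meets at least $h$ rows outside $\mathcal I'$, or at least $h$ columns outside $\mathcal J'$. Add all of its rows to $\mathcal I'$ and all of its columns to $\mathcal J'$, and repeat.

We always have $\mathcal I'\subseteq\mathcal I$ and $\mathcal J'\subseteq\mathcal J$, so the process stops within $8m/h$ steps. The final pair $(\mathcal I',\mathcal J')$ is determined by the chosen indices. Over all boxes, it thus takes at most $(N+1)^{8m/h}=2^{O(n/\log n)}$ values.

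For each resulting pair, define
$$\mathcal G=([n]\setminus\mathcal I')\times([n]\setminus\mathcal J'),\qquad\mathcal X=\{i:|\mathcal E_i\cap\mathcal G|\ge h^2\},$$
and put $\mathcal X$ in $\mathscr X$. By the stopping rule, every covered index has $|\mathcal E_i\cap\mathcal G|<h^2$. This proves (b). For (a), Lemma 2 gives
$$\sum_{i\in\mathcal X}|\mathcal E_i|\ge|\mathcal G|-nw-Nh^2\ge(n-4m)^2-nw-\frac{n^2}{h}.\qquad∎$$

### C. Counting masks

Form a random set $\mathcal A\subseteq[N]$ by including each $i$ independently with probability
$$p_i=\frac{|\mathcal E_i|}{12n}\le\frac wn .$$
Call $\mathcal A$ *typical* if $|\mathcal A|\le m$ and, for every box, $\mathcal A$ contains at least $v$ exposed indices.

Since the $\mathcal E_i$ are disjoint, $\mathbb E|\mathcal A|\le n/12$. By Lemma 3(a), every $\mathcal X\in\mathscr X$ satisfies
$$\mathbb E|\mathcal A\cap\mathcal X|\ge\frac n{12}\Big(\frac23-4\epsilon\Big)^2-o(n)\ge\Big(\frac1{27}-\frac\epsilon2\Big)n .$$
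By the Chernoff bound, each of the events $|\mathcal A|>m$ and $|\mathcal A\cap\mathcal X|<v$ has probability $2^{-\Omega(n)}$. A union bound over $\mathscr X$, together with Lemma 3(b), gives
$$\Pr[\mathcal A\text{ is typical}]\ge\tfrac12.\tag{4}$$

Write $\mathbf M_{\mathcal A}=\sum_{i\in\mathcal A}\mathbf M_{u_i}$ and $\mathbf s_{\mathcal A}=\sum_{i\in\mathcal A}\mathbf s_{u_i}$.

**Lemma 4.** *For every fixed matrix $\mathbf M_0$,*
$$\Pr\big[\mathcal A\text{ is typical and }\operatorname{supp}(\mathbf M_{\mathcal A}+\mathbf M_0)\text{ lies in some box}\big]\le4^n(w/n)^v .$$ □

*Proof.* Fix a box and condition on the covered indices in $\mathcal A$. We claim that at most one choice of the exposed indices makes $\mathbf M_{\mathcal A}+\mathbf M_0$ vanish outside the box.

Suppose that two choices give distinct sets $\mathcal A,\mathcal A'$. Then $\mathbf M_{\mathcal A}+\mathbf M_{\mathcal A'}$ vanishes outside the box. Let $i$ be the largest index in $\mathcal A\triangle\mathcal A'$. It is exposed, so some position of $\mathcal E_i$ lies outside the box. By (3), $\mathbf M_{u_i}$ equals $1$ at this position, whereas $\mathbf M_{u_{i'}}$ equals $0$ there for all $i'<i$. So $\mathbf M_{\mathcal A}+\mathbf M_{\mathcal A'}$ equals $1$ there, a contradiction.

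For $\mathcal A$ to be typical, this unique choice must contain at least $v$ indices. Its conditional probability is then at most $(w/n)^v$, by independence. Summing over the boxes proves the lemma. ∎

Now let $\mathcal A$ and $\mathcal A_0$ be typical sets with $\mathbf s_{\mathcal A}=\mathbf s_{\mathcal A_0}$. Probe the at most $2m\le d$ wires indexed by $\mathcal A\triangle\mathcal A_0$. Their masks cancel, so Lemma 1(a) shows that $\mathbf M_{\mathcal A}+\mathbf M_{\mathcal A_0}$ is supported in a box.

The mask $\mathbf s_{\mathcal A}$ takes at most $2^\eta$ values. For each value attained by a typical set, choose one such set $\mathcal A_0$ and apply Lemma 4 with $\mathbf M_0=\mathbf M_{\mathcal A_0}$. Together with (4), this yields
$$\tfrac12\le2^\eta\,4^n\,(w/n)^v.\tag{5}$$
Therefore
$$\eta\ge v\log(n/w)-2n-1=\Big(\frac1{27}-\epsilon-o(1)\Big)n\log n .$$
Since $\epsilon$ was arbitrary, Theorem 2 follows. ∎

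**Remark 3 (Nonlinear mask generators).** The same bound holds if $\mathbf Q$ is a vector of any length and any distribution, independent of the shares, that takes at most $2^\eta$ values. We use orthogonality, as in the lower bound for limited independence in [10].

The proof of Lemma 1(a) applies whenever the residual mask $\mathbf s^{\mathsf T}\mathbf Q$ is biased. The expectation in that proof is merely multiplied by $\mathbb E(-1)^{\mathbf s^{\mathsf T}\mathbf Q}\neq0$. Take a maximal family of typical sets $\mathcal A_0$ whose random variables $(-1)^{\mathbf s_{\mathcal A_0}^{\mathsf T}\mathbf Q}$ are pairwise orthogonal. It has at most $2^\eta$ members. For every typical $\mathcal A$, some member $\mathcal A_0$ makes $(\mathbf s_{\mathcal A}+\mathbf s_{\mathcal A_0})^{\mathsf T}\mathbf Q$ biased. Lemma 4 then gives (5) again.

## Appendix B: Proof of Theorem 3

Fix a secure gadget of latency $k$ in the glitch model. Put
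$$\ell=\lfloor n/8\rfloor,\qquad F=\lfloor(n/8)^{1/k}\rfloor .$$
The hypothesis gives $F\ge128$, $F\ge n^{1/k}/16$ and $\ell\ge n/16$. It therefore suffices to show that $\eta\ge\ell F/4$.

No gate has two different products among its inputs. Otherwise, one probe would reveal two shares of the same secret, and $d-1$ further probes would reveal the rest. Hence
$$\mathbf M_u\text{ has weight at most }1\text{ for every wire }u\text{ of level }0\text{ or }1.\tag{6}$$

### A. The cost of one probe

Let $\mathcal P$ be a set of at most $\ell$ gates, so that $\mathcal W(\mathcal P)$ consists of their inputs. We use the following notation.

- $\mathcal S(\mathcal P)$ is the span of the matrices $\mathbf M_u$, $u\in\mathcal W(\mathcal P)$.
- $\rho(\mathcal P)\le\eta$ is the rank of the vectors $\mathbf s_u$, $u\in\mathcal W(\mathcal P)$.
- $\mathcal I(\mathcal P)$ and $\mathcal J(\mathcal P)$ are the sets of rows and columns that are nonzero in some matrix of $\mathcal N(\mathcal P)$.
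- $\pi_{\mathcal P}$ is the linear map that sets these rows and columns to zero.

The sets $\mathcal I(\mathcal P)$ and $\mathcal J(\mathcal P)$ grow with $\mathcal P$. By Lemma 1(b), each has at most $4\ell\le n/2$ elements.

For $\mathcal P\subseteq\mathcal P'$, rank–nullity applied to the first component gives
$$\dim\operatorname{span}\{(\mathbf s_u,\pi_{\mathcal P}\mathbf M_u):u\in\mathcal W(\mathcal P')\}=\rho(\mathcal P')+\dim\pi_{\mathcal P}\mathcal N(\mathcal P').\tag{7}$$
For $\mathcal P'=\mathcal P$, the last term vanishes. Consequently,
$$\dim\pi_{\mathcal P}\mathcal S(\mathcal P)\le\rho(\mathcal P)\le\eta.\tag{8}$$

Let $\mathcal P'$ be obtained by adding one gate to $\mathcal P$. Define the *gain* of this gate as
$$g=\dim\pi_{\mathcal P}\mathcal S(\mathcal P')-\dim\pi_{\mathcal P}\mathcal S(\mathcal P).$$
Suppose that the addition enlarges $\mathcal I$ by $\delta_1$ rows and $\mathcal J$ by $\delta_2$ columns. The left side of (7) is at least $\rho(\mathcal P)+g$. The space $\pi_{\mathcal P}\mathcal N(\mathcal P')$ is supported on the new rows and new columns, so its dimension is at most $\delta_1\delta_2$. Thus
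$$\rho(\mathcal P')-\rho(\mathcal P)\ge g-\delta_1\delta_2.\tag{9}$$

### B. An ordered set of gates

Start with $\mathcal P=\emptyset$ and process the levels $t=2,\ldots,k+1$ in increasing order. While some gate of level $t$ has gain greater than $F$, add it to $\mathcal P$. Stop immediately if $|\mathcal P|$ reaches $\ell$.

*Case 1: the process selects $\ell$ gates.* The quantities $\delta_1+\delta_2$ sum to at most $8\ell$ over all steps. So at least $\ell/2$ steps have $\delta_1+\delta_2\le16$, and hence $\delta_1\delta_2\le64$. Since $\rho$ never decreases, (9) gives
$$\eta\ge\frac\ell2(F-64)\ge\frac{\ell F}4 .$$

*Case 2: the process finishes all levels with fewer than $\ell$ gates.* Let $\mathcal P$ be the final set and $\pi=\pi_{\mathcal P}$. Let $\mathcal T_t$ be the span of the matrices $\pi\mathbf M_u$ over the wires $u\in\mathcal W(\mathcal P)$ of level at most $t$, with $\mathcal T_{-1}=\{\mathbf0\}$.

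We claim that every wire $u$ of level $t$ has a decomposition
$$\pi\mathbf M_u=\mathbf T_u+\mathbf B_u,\qquad\mathbf T_u\in\mathcal T_{t-1},\qquad|\operatorname{supp}\mathbf B_u|\le F^{\max(t-1,0)}.\tag{10}$$

For $t\le1$, this follows from (6). For $t\ge2$, let $\mathcal P_t$ be the selected set just after level $t$ has been processed. All wires in $\mathcal W(\mathcal P_t)$ have level at most $t-1$, and $u$ has gain at most $F$ with respect to $\mathcal P_t$. So, modulo $\pi_{\mathcal P_t}\mathcal S(\mathcal P_t)$, the matrix $\pi_{\mathcal P_t}\mathbf M_u$ is a sum of the projected matrices of at most $F$ inputs of $u$.

Apply $\pi$ to this relation, using $\pi\pi_{\mathcal P_t}=\pi$. Modulo $\mathcal T_{t-1}$, the matrix $\pi\mathbf M_u$ is then a sum of at most $F$ matrices $\pi\mathbf M_{u'}$, where each $u'$ has level at most $t-1$. The induction hypothesis for these wires gives (10).

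Every wire in $\mathcal W(\mathcal P)$ has level at most $k$. Choose a basis of $\mathcal T_k=\pi\mathcal S(\mathcal P)$ among their matrices $\pi\mathbf M_u$, greedily in order of increasing level. By (8), it has at most $\eta$ elements. Let $\mathcal C$ be the union of the supports of the corresponding matrices $\mathbf B_u$. Then $|\mathcal C|\le\eta F^{k-1}$. By (10) and induction on $t$, every matrix in every $\mathcal T_t$ is supported in $\mathcal C$.

Finally, the projected matrices of the $n$ outputs sum to the projection of the all-ones matrix, which has weight at least $n^2/4$. Applying (10) to the outputs, whose levels are at most $k+1$, we obtain
$$\frac{n^2}4\le\eta F^{k-1}+nF^k .$$
Since $F^k\le n/8$, it follows that
$$\eta\ge\frac{n^2}{8F^{k-1}}\ge nF\ge\frac{\ell F}{4}.$$
In both cases $\eta\ge\ell F/4$, which proves Theorem 3. ∎
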